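\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\begin{document}

\title{The BFKL Pomeron Sets the Rate of Chaos in High-Energy QCD Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fixed-coupling JIMWLK evolution was recently shown to have a positive, target-independent Lyapunov exponent $\lambda_1$ on finite lattices for SU(2) and SU(3), with no estimate of its size. We prove two-sided bounds for every SU($N_c$) that survive removal of the transverse regulator. On any set of at least three sites, $\lambda_1>0$ and $(1-6/N_c)\,\omega/2\le\lambda_1\le\omega/2$, where $\omega$ is the leading eigenvalue of the regulated BFKL kernel. On square lattices $\omega$ stays below the Pomeron value $4\ln2\,\ab$ and converges to it. Hence $\lambda_1<2\ln2\,\ab$, and this bound on chaos is saturated in the continuum at large $N_c$. A second argument gives $\liminf\lambda_1\ge(1-1/N_c)\,\ab/7$ in the continuum limit for all $N_c\ge2$, so the chaos of the SU(3) theory is not a lattice artifact. We also show that transverse locality of the noise is necessary, as well as sufficient, for target blindness.
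\end{abstract}
\maketitle

\textit{Introduction:--}
A positive Lyapunov exponent tells us that nearby trajectories separate. In a field theory this is only part of the answer. The exponent is defined with cutoffs in place, and it may vanish or diverge when they are removed. Chaos is a property of the theory itself only if its \textit{rate} is under control.

At high energy a hadron is described by an ensemble of Wilson lines. The dependence of this ensemble on the rapidity $Y$ follows the JIMWLK equation, which can be written as a Langevin process~\cite{Weigert,BIW,LM}. Abir~\cite{Abir} recently showed that at fixed coupling an infinitesimal perturbation of this process has the same statistics for every target, and that its leading Lyapunov exponent $\lambda_1$ is positive for SU(2) and SU(3) on finite lattices. The positivity proof uses Furstenberg's criterion and gives no estimate of $\lambda_1$.

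Two questions remain. \textit{Does the exponent stay finite and nonzero as the lattice is refined? If so, is it a known quantity of QCD?} For the second there is a candidate. The mean squared perturbation obeys the BFKL equation~\cite{BFKL,LR}, whose continuum growth rate is
\begin{equation}
\omega_P=4\ln2\,\ab,\qquad \ab=\alpha_sN_c/\pi .
\end{equation}
However, the mean of a multiplicative process can be dominated by rare histories. It bounds the growth of a typical history only from above.

This Letter supplies the missing lower bounds and controls the regulator. Let $\omega$ be the leading eigenvalue of the BFKL kernel on the chosen sites. For every $N_c\ge2$ and every set of $L\ge3$ distinct sites we prove that $\lambda_1>0$ and
\begin{equation}
\Big(1-\frac6{N_c}\Big)\frac\omega2\le\lambda_1\le\frac\omega2 .
\label{eq:main1}
\end{equation}
On the $n\times n$ square lattice, for all $n\ge2$ and $N_c\ge2$,
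\begin{equation}
\frac17\Big(1-\frac1{N_c}\Big)\frac{n-1}{n+1}\le\frac{\lambda_1}{\ab}<2\ln2 .
\label{eq:main2}
\end{equation}
On these lattices $\omega\to\omega_P$, and consequently
\begin{equation}
\lim_{n,N_c\to\infty}\frac{\lambda_1}{\ab}=2\ln2 ,
\label{eq:main3}
\end{equation}
however the two limits are taken.

The argument has three parts. We first measure the perturbation in a norm built from the BFKL ground state and bound its fluctuations by an inequality for Euclidean triangles. We then let the norm itself evolve, which gives a bound that remains useful at $N_c=2$ and $3$. Last, we compare the lattice BFKL kernel with its continuum form. Full proofs are in the Supplemental Material (SM).

\textit{Evolution of perturbations.--}
We use the regulator of Ref.~\cite{Abir}: a finite set of transverse sites, with $K^i_r=r^i/r^2$ and $K_0=0$. Write $(K\xi)_x=c\sum_{z,i}K^i_{x-z}\xi^i_z$ and $a=\sqrt{\delta Y}$. One Langevin step is~\cite{LM}
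\begin{equation}
\Phi_\xi(U)_x=e^{-ia(K\Ad_U\xi)_x}\,U_x\,e^{ia(K\xi)_x},
\label{eq:step}
\end{equation}
where $(\Ad_U\xi)_z=U_z\xi_zU_z^\dagger$ and the components of $\xi$ are fresh independent standard Gaussians. On the unit square lattice $c=\sqrt{\alpha_s}/\pi$. The lattice spacing cancels in $cK$, so $n\to\infty$ is both the continuum and the infinite-volume limit.

Multiplying out Eq.~\eqref{eq:step} gives, for sitewise products,
\begin{equation}
\Phi_\xi(VU)=\Phi_{\Ad_U\xi}(V)\,\Phi_\xi(U).
\label{eq:cocycle}
\end{equation}
Given the past, $\Ad_U\xi$ is again a standard Gaussian. If two copies $U'$ and $U$ share their noise, the ratio $V=U'U^\dagger$ is therefore itself a JIMWLK process, driven by noise independent of the initial target. Target blindness thus holds at any separation. This is the finite-step form of a Hamiltonian identity of Kovner, Lublinsky and Weigert~\cite{KLW}.

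Set $V=e^{i\epsilon}$, linearize, and let $\delta Y\to0$. The result is the Stratonovich equation~\cite{Abir,LR}
\begin{align}
d\epsilon&=c\sum_{k,a}(M_k\otimes A^a)\,\epsilon\circ dW^{ka},
\label{eq:sde}\\
(M_{zi}f)_x&=K^i_{x-z}(f_z-f_x),\qquad A^a=i[t^a,\,\cdot\,],\nonumber
\end{align}
with $k=(z,i)$. Uniform perturbations are global color rotations, and we quotient them out. If $J_Y$ is the propagator on the quotient, $\lambda_1$ is the almost-sure limit of $Y^{-1}\ln\|J_Y\|$.

\textit{Typical growth and the Pomeron.--}
Let $r_{xy}=|x-y|$ and $T_{xy}=|\epsilon_x-\epsilon_y|^2$. The drift of $T$ is the dipole form~\cite{Mueller} of the BFKL kernel,
\begin{equation}
(HT)_{xy}=\kappa\sum_{z\ne x,y}\frac{r_{xy}^2}{r_{xz}^2r_{zy}^2}
\big(T_{xz}+T_{zy}-T_{xy}\big),
\label{eq:H}
\end{equation}
with $\kappa=c^2N_c/2$. Its leading eigenvalue $\omega$ has a positive eigenvector $\psi$. The squared norm
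\begin{equation}
Q=\sum_{x\ne y}\psi_{xy}T_{xy}/r_{xy}^4
\label{eq:Q}
\end{equation}
has drift exactly $\omega Q$ in every configuration. The drift of $\ln Q$ is then $\omega-\sigma^2/2$, where $\sigma^2$ is the variance of $dQ/Q$ per unit rapidity. The whole difference between mean and typical growth lies in $\sigma^2$.

Both terms have a geometric meaning. Three sites define a triangle $\epsilon_x,\epsilon_y,\epsilon_z$ in color space. The drift involves its squared sides and carries the Casimir $N_c$. The fluctuation is a single commutator, at most twice the area of the triangle, and carries no such factor. Because $\psi$ is itself a table of squared Euclidean distances, the two can be compared one triangle at a time (SM Sec.~III). This gives
\begin{equation}
\sigma^2\le12\,\omega/N_c
\label{eq:sigma}
\end{equation}
for every perturbation and every arrangement of sites. Equation~\eqref{eq:main1} follows.

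\textit{Chaotic growth at small $N_c$.--}
For $N_c\le6$ the lower bound in Eq.~\eqref{eq:main1} is empty, and a different norm is needed. Given any metric $g$ on the spatial quotient, let $\Omega_k$ be the antisymmetric part of $M_k$. Since $A^a$ is antisymmetric too, $\Omega_k\otimes A^a$ is the part of the noise that stretches. Define
\begin{equation}
\cE=\inf_g\sum_k\|\Omega_k\|^2 ,
\label{eq:E}
\end{equation}
with the Hilbert--Schmidt norm of $g$. We evolve $g$ backward in rapidity so that $\ln\|\epsilon\|_g$ never has negative drift. The growth of the metric is then a lower bound on the growth of the perturbation, and it can be estimated through $\det g$. The outcome is (SM Sec.~IV)
\begin{equation}
\lambda_1\ge c^2(N_c-1)\frac{\cE}{L-1}>0 .
\label{eq:metric}
\end{equation}

To use Eq.~\eqref{eq:metric} on large lattices we need $\cE$ to be extensive. For a noise pattern $u$, the matrix $M_u=\sum_ku_kM_k$ satisfies $\|\Omega_u\|^2\ge-\tr M_u^2$, and the trace does not depend on $g$. A noise vortex circulating around one plaquette has $\tr M_u^2<0$, so no choice of metric can turn it into a pure rotation. Summing over the $N_\square$ plaquettes gives $\cE\ge0.45\,N_\square$ (SM Sec.~V), and hence the lower bound in Eq.~\eqref{eq:main2}.

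\textit{Removal of the regulator.--}
A discretized kernel could have states at the lattice scale that grow faster than the Pomeron. We exclude them by showing that, on the trial function $T_{xy}=r_{xy}$, the lattice sum in Eq.~\eqref{eq:H} is smaller than the corresponding integral for every lattice dipole. Thus $\omega<\omega_P$ on every finite subset of $\mathbb Z^2$. A variational state spread over many dipole sizes gives $\omega\to\omega_P$ on growing squares (SM Sec.~VI). Since $\omega/\ab$ does not depend on $N_c$, this completes Eqs.~\eqref{eq:main2} and~\eqref{eq:main3}.

\textit{Scope of the bounds.--}
The bounds concern leading-order, fixed-coupling evolution in continuous rapidity, with $Y\to\infty$ taken on each finite lattice. For SU(3) they place every limit point of $\lambda_1/\ab$ as $n\to\infty$ between $2/21$ and $2\ln2$. We have not shown that the limit exists at finite $N_c$, and we do not know whether it equals $2\ln2$ there. The constants $6$ and $1/7$ are not claimed to be optimal.

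\textit{When the target becomes visible.--}
Suppose the noise has spatial covariance $\alpha_{zz'}$, as it does in a running-coupling scheme~\cite{LM}. Reference~\cite{Abir} observed that $\Ad_{U_zU_{z'}^\dagger}$ then survives in the covariance of the rotated noise, as a possible carrier of target information. This information always reaches the tangent process, provided the sites do not all lie on one circle or line. A single history of $J_Y$, however short, determines $\Ad_{U_zU_{z'}^\dagger}$ for every pair with $\alpha_{zz'}\ne0$ (SM Sec.~VII). Blindness therefore holds exactly when $\alpha$ is diagonal.

\textit{Discussion.--}
Apart from Ref.~\cite{Abir}, the closest earlier work is that of Lappi and Ramnath~\cite{LR}, which builds on Ref.~\cite{IT}. They used the rotated noise to show that the linearized Langevin evolution is independent of the Wilson lines, and they obtained BFKL evolution from its two-point function. The mean growth law used here is theirs. The link between Regge intercepts and chaos is also familiar from out-of-time-order correlators~\cite{SS,MSS}, which are again averages. Kharzeev and Tuchin~\cite{KT} found chaos of a different kind in a mean-field equation with discrete rapidity steps. Convergence of a discretized BFKL intercept has been seen numerically on momentum grids~\cite{LLS}.

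On the mathematical side, applying It\^o's formula to the logarithm of a norm goes back to Khasminskii~\cite{Khas}. Baxendale~\cite{Bax} related vanishing exponents to invariant metrics, and the minimization in Eq.~\eqref{eq:E} is of the Kempf--Ness type~\cite{KN}. General lower bounds based on Fisher information~\cite{BBP,LLZ} require estimates for densities on the unit tangent bundle, whose dimension here grows without bound. Equation~\eqref{eq:metric} reduces instead to matrix traces, which is why it can be evaluated uniformly in $L$.

The growth of a perturbation says nothing about the target, but it does measure a property of the evolution. With many colors, the squared separation along almost every single history grows at the rate of the hard Pomeron.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}

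\begin{center}
{\large\bf Supplemental Material for ``The BFKL Pomeron Sets the Rate of Chaos in High-Energy QCD Evolution''}
\end{center}

\section*{I.\ Setting and statement of the bounds}

Throughout, $N_c\ge2$ and $\Lambda$ is a set of $L\ge3$ distinct points in the plane. Perturbations lie in $(\mathbb R^\Lambda/\text{constants})\otimes\mathfrak{su}(N_c)$ and obey Eq.~\eqref{eq:sde}. The propagators over successive unit intervals are independent and identically distributed, and their norms have finite moments. The Furstenberg--Kesten theorem~\cite{FK} then states that $Y^{-1}\ln\|J_Y\|$ converges almost surely to the constant
\begin{equation}
\lambda_1=\lim_{Y\to\infty}Y^{-1}\,\E\ln\|J_Y\| ,
\label{S:FK}
\end{equation}
which is the same for all norms.

We prove Eq.~\eqref{eq:main1} in Secs.~II and III and Eq.~\eqref{eq:metric} in Sec.~IV, both for arbitrary $\Lambda$. Sections~V and VI concern $\Lambda\subset\mathbb Z^2$, where $c^2=\ab/(\pi N_c)$ and $\kappa=\ab/2\pi$. There we show that $\cE\ge0.45\,N_\square$, that $\omega<\omega_P$, and that $\omega\to\omega_P$ on $n\times n$ squares.

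\subsection*{A.\ Color conventions}

Color vectors are traceless Hermitian matrices with $\langle X,Z\rangle=2\tr XZ$, and the $t^a$ are orthonormal. The maps $A^a=i[t^a,\cdot\,]$ are real and antisymmetric, with $\sum_a(A^a)^2=-N_c$. The form $\langle X,i[Z,Z']\rangle$ is totally antisymmetric. We need one inequality,
\begin{equation}
\big|i[X,Z]\big|\le|X|\,|Z| .
\label{S:comm}
\end{equation}
To prove it, diagonalize $X$, with eigenvalues $x_j$. The commutator multiplies $Z_{jl}$ by $x_j-x_l$, and for $j\ne l$ we have $(x_j-x_l)^2\le2(x_j^2+x_l^2)\le|X|^2$. The constant in Eq.~\eqref{S:comm} does not grow with $N_c$, while the Casimir does. Both lower bounds rest on this difference.

\subsection*{B.\ It\^o form of the tangent equation}

Since $(M_{zi}f)_z=0$, we have $(M_{zi}^2f)_x=-(K^i_{x-z})^2(f_z-f_x)$. With $W^i_z=W^{zia}t^a$, Eq.~\eqref{eq:sde} becomes
\begin{equation}
d\epsilon_x=c\sum_{z,i}K^i_{x-z}\,i[dW^i_z,\epsilon_z-\epsilon_x]
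+\kappa\sum_z|K_{x-z}|^2(\epsilon_z-\epsilon_x)\,dY .
\label{S:ito}
\end{equation}
These two terms are the $O(a)$ term and the mean of the $O(a^2)$ term in the linearization of Eq.~\eqref{eq:step} about the identity. Equation~\eqref{S:ito} is the linear Langevin equation of Ref.~\cite{LR}.

\section*{II.\ Dipole evolution and the BFKL norm}

Fix $x\ne y$ and one noise channel $(z,i)$. Abbreviate $e_x=\epsilon_x-\epsilon_z$ and $k_x=K^i_{x-z}$. This channel contributes to the drift of $T_{xy}=|e_x-e_y|^2$ the amount
\begin{equation}
2\kappa\Big(|k_xe_x-k_ye_y|^2-\langle e_x-e_y,\,k_x^2e_x-k_y^2e_y\rangle\Big)
=2\kappa\,(k_x-k_y)^2\langle e_x,e_y\rangle .
\end{equation}
Its martingale term is $2c(k_x-k_y)\langle dW^i_z,i[e_x,e_y]\rangle$. Both vanish if $z=x$ or $z=y$. For other $z$ we use $2\langle e_x,e_y\rangle=T_{xz}+T_{zy}-T_{xy}$ and $|K_{x-z}-K_{y-z}|^2=r_{xy}^2/(r_{xz}^2r_{zy}^2)$. Summing over channels,
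\begin{equation}
dT_{xy}=(HT)_{xy}\,dY+2c\sum_{z,i}(K^i_{x-z}-K^i_{y-z})\langle dW^i_z,\Delta_{xyz}\rangle,
\qquad
\Delta_{xyz}=i[\epsilon_x-\epsilon_z,\epsilon_y-\epsilon_z].
\label{S:dT}
\end{equation}

For symmetric functions of two distinct sites, define $(u,v)=\sum_{x\ne y}u_{xy}v_{xy}/r_{xy}^4$. Then
\begin{equation}
(u,Hv)=\kappa\sum_{x,y,z}w_{xyz}\,u_{xy}\,(v_{xz}+v_{zy}-v_{xy}),
\qquad w_{xyz}=\frac1{r_{xy}^2r_{yz}^2r_{zx}^2},
\label{S:form}
\end{equation}
where the sum runs over ordered triples of distinct sites. The weight $w$ is totally symmetric, so $H$ is self-adjoint. Its off-diagonal entries are nonnegative, and they are positive between any two dipoles that share a site. By the Perron--Frobenius theorem the largest eigenvalue $\omega$ is simple and has a strictly positive eigenvector $\psi$. Since $H1>0$, the identity $\omega(\psi,1)=(\psi,H1)$ shows that $\omega>0$.

It follows that $Q=(\psi,T)$ is a positive definite quadratic form on the quotient, with drift $\omega Q$. Hence $\E\,Q(Y)=e^{\omega Y}Q(0)$. Summing over a basis gives $\E\|J_Y\|^2\le\text{const}\cdot e^{\omega Y}$, and Jensen's inequality in Eq.~\eqref{S:FK} gives
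\begin{equation}
\lambda_1\le\omega/2 .
\end{equation}

We need one more property of $\psi$. Consider the functions
\begin{equation}
\sum_j(s^j_x-s^j_y)^2,\qquad s^j\in\mathbb R^\Lambda .
\label{S:cone}
\end{equation}
They form a closed convex cone, because they are the image of the positive semidefinite matrices on the quotient under an injective linear map. Every realization of $T(Y)$ lies in this cone, and so does $\E\,T(Y)=e^{YH}T(0)$. For $T(0)\ne0$, the function $e^{Y(H-\omega)}T(0)$ converges to a positive multiple of $\psi$. Therefore $\psi$ has the form~\eqref{S:cone}.

\section*{III.\ Fluctuations of the BFKL norm}

Let $h_{xyz}$ be the distance in color space from $\epsilon_z$ to the line through $\epsilon_x$ and $\epsilon_y$. Set $h_{xyz}=0$ if $\epsilon_x=\epsilon_y$. For any point $p$ on that line, $\Delta_{xyz}=i[p-\epsilon_z,\epsilon_y-\epsilon_x]$. Equation~\eqref{S:comm} therefore gives $|\Delta_{xyz}|\le h_{xyz}\sqrt{T_{xy}}$.

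Write the quadratic variation of $Q$ as $\sigma^2Q^2dY$. From Eq.~\eqref{S:dT}, and the Cauchy--Schwarz inequality at each fixed $z$,
\begin{equation}
\sigma^2Q^2\le4c^2\sum_z\bigg(\sum_{x,y}\frac{\psi_{xy}}{r_{xy}^4}\,|K_{x-z}-K_{y-z}|\,h_{xyz}\sqrt{T_{xy}}\bigg)^2
\le4c^2\,Q\sum_{x,y,z}w_{xyz}\,\psi_{xy}\,h_{xyz}^2 .
\label{S:CS}
\end{equation}

The last sum is controlled by the following inequality, valid for any three sites:
\begin{equation}
\sum_{\rm cyc}\psi_{xy}\,h_{xyz}^2\le\frac32\sum_{\rm cyc}\psi_{xy}\,(T_{xz}+T_{zy}-T_{xy}).
\label{S:tri}
\end{equation}
Both sides are linear in $\psi$, so by Eq.~\eqref{S:cone} it is enough to take $\psi_{xy}=(s_x-s_y)^2$. Suppose first that the triangle $\epsilon_x,\epsilon_y,\epsilon_z$ has area $\cA>0$. Extend the three values of $s$ to an affine function on its plane, with gradient $\gamma$. Then $\psi_{xy}\le|\gamma|^2T_{xy}$ and $h_{xyz}^2=4\cA^2/T_{xy}$, so the left side is at most $12\cA^2|\gamma|^2$. On the right, $T_{xz}+T_{zy}-T_{xy}=4\cA\cot\theta_z$, where $\theta_z$ is the angle at $\epsilon_z$. The cotangent formula for the gradient of an affine function,
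\begin{equation}
\sum_{\rm cyc}(s_x-s_y)^2\cot\theta_z=2\cA|\gamma|^2 ,
\end{equation}
shows that the right side equals $12\cA^2|\gamma|^2$. If $\cA=0$, the left side vanishes and the right side is nonnegative by continuity. This proves Eq.~\eqref{S:tri}.

Because $w$ is totally symmetric, we may multiply Eq.~\eqref{S:tri} by $w_{xyz}$ and sum over triples. By Eq.~\eqref{S:form}, the last sum in Eq.~\eqref{S:CS} is at most $3(\psi,HT)/2\kappa=3\omega Q/2\kappa$. Hence
\begin{equation}
\sigma^2\le6c^2\omega/\kappa=12\,\omega/N_c .
\end{equation}
It\^o's formula gives $d\ln Q=(\omega-\sigma^2/2)\,dY$ plus a martingale with bounded variance rate. For every nonzero initial perturbation, therefore,
\begin{equation}
\E\ln Q(Y)\ge\ln Q(0)+(1-6/N_c)\,\omega Y .
\end{equation}
With Eq.~\eqref{S:FK}, this is the lower bound in Eq.~\eqref{eq:main1}.

\section*{IV.\ Evolving metric and positivity for every $N_c$}

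Let $g$ be a positive definite matrix on the $(L-1)$-dimensional spatial quotient, and let $*$ denote the adjoint with respect to $g$. Split $M_k=S_k+\Omega_k$, with $S_k^*=S_k$ and $\Omega_k^*=-\Omega_k$. Define
\begin{equation}
R=\sum_k\Big(M_k^*M_k-\tfrac12M_k^2-\tfrac12M_k^{*2}\Big)
=\sum_k\Big(2\,\Omega_k^*\Omega_k+[S_k,\Omega_k]\Big),
\qquad e(g)=\sum_k\tr\Omega_k^*\Omega_k .
\label{S:R}
\end{equation}
Then $\tr R=2e(g)$ and $\cE=\inf_ge(g)$. On perturbations we use the product of $g$ with the color metric. Equation~\eqref{eq:sde} gives
\begin{equation}
d\|\epsilon\|_g^2=c^2N_c\langle\epsilon,R\epsilon\rangle_g\,dY
+2c\sum_{k,a}\langle\epsilon,(\Omega_k\otimes A^a)\epsilon\rangle_g\,dW^{ka}.
\label{S:dnorm}
\end{equation}

In a $g$-orthonormal spatial basis labeled by $j$, the numbers $\langle\epsilon,(\Omega_k\otimes A^a)\epsilon\rangle_g$ are the color components of $\sum_ji[(\Omega_k\epsilon)_j,\epsilon_j]$. By Eq.~\eqref{S:comm} and Cauchy--Schwarz, this vector has length at most $\|\epsilon\|_g\|\Omega_k\epsilon\|_g$. The drift of $\ln\|\epsilon\|_g^2$ is therefore at least
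\begin{equation}
c^2\,\frac{\langle\epsilon,\cD(g)\epsilon\rangle_g}{\|\epsilon\|_g^2},
\qquad\text{where}\quad
\cD(g)=N_cR-2\sum_k\Omega_k^*\Omega_k,
\qquad \tr\cD(g)=2(N_c-1)\,e(g).
\label{S:D}
\end{equation}

The operator $\cD(g)$ need not be positive, but its trace is nonnegative. To use this, let the metric solve the deterministic equation
\begin{equation}
\frac{dg}{ds}=c^2\,g\,\cD(g),\qquad g(0)=\mathbf 1 .
\label{S:flow}
\end{equation}
The right side is symmetric and depends smoothly on $g>0$. Along the solution,
\begin{equation}
\frac{d}{ds}\ln\det g=2c^2(N_c-1)\,e(g)\ge2c^2(N_c-1)\,\cE .
\label{S:det}
\end{equation}
The matrix $gR$ is linear in $g$, and each $g\,\Omega_k^*\Omega_k$ is positive semidefinite. Hence $d\tr g/ds\le\text{const}\cdot\tr g$. On any finite interval $\tr g$ is thus bounded while $\det g\ge1$. The solution stays in a compact set of positive definite matrices, and so it exists for all $s\ge0$.

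Fix a final rapidity $Y_*$ and measure $\epsilon(Y)$ in the metric $g(Y_*-Y)$. The explicit $Y$ dependence of the metric subtracts exactly the lower bound~\eqref{S:D} from the drift of $\ln\|\epsilon\|^2$. The remaining drift is nonnegative, and the martingale part has bounded coefficients. Therefore
\begin{equation}
\E\ln\|J_{Y_*}\epsilon(0)\|^2_{g(0)}\ge\ln\|\epsilon(0)\|^2_{g(Y_*)} .
\end{equation}
Choose $\epsilon(0)$ of unit length in $g(0)$, with spatial part along the top eigenvector of $g(Y_*)$. The largest eigenvalue is at least the geometric mean of the eigenvalues. By Eq.~\eqref{S:det},
\begin{equation}
\E\ln\|J_{Y_*}\|^2\ge\frac{\ln\det g(Y_*)}{L-1}\ge\frac{2c^2(N_c-1)\,\cE}{L-1}\,Y_* .
\end{equation}
This is the first inequality in Eq.~\eqref{eq:metric}.

It remains to show that $\cE>0$. The number $\tau=\sum_k\tr M_k^2=\sum_k\|S_k\|^2-e(g)$ does not depend on $g$. For any fixed $g$, the mean of $\|\epsilon\|_g^2$ grows at the exponential rate $\omega$, by Sec.~II and the equivalence of norms. Equations~\eqref{S:R} and~\eqref{S:dnorm} then imply
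\begin{equation}
0<\frac{\omega}{c^2N_c}\le\|R\|_{\rm op}\le2e(g)+2\sqrt{e(g)\,[e(g)+\tau]} .
\end{equation}
So $e(g)$ is bounded away from zero. This proves $\lambda_1>0$ for every $N_c\ge2$ and $L\ge3$, without computing the Lie algebra generated by the noise.

\section*{V.\ Plaquette vortices}

For a vector field $u=(u^i_z)$ on $\Lambda$, put $M_u=\sum_ku_kM_k=S_u+\Omega_u$. In every metric,
\begin{equation}
\|\Omega_u\|^2=\|S_u\|^2-\tr M_u^2\ge-\tr M_u^2 .
\label{S:inv}
\end{equation}
Since $M_u$ annihilates constants, the trace may be computed on all of $\mathbb R^\Lambda$. The off-diagonal entries are $(M_u)_{xz}=u_z\cdot K_{x-z}$ and the kernel is odd, so
\begin{equation}
\tr M_u^2=\sum_{x\in\Lambda}\phi_x^2-\sum_{x\ne z}(u_x\cdot K_{x-z})(u_z\cdot K_{x-z}),
\qquad \phi_x=\sum_zu_z\cdot K_{x-z}.
\label{S:trace}
\end{equation}

Now let $\Lambda\subset\mathbb Z^2$, and let $p$ be a unit square whose four corners are in $\Lambda$. At each corner let $u^p$ be the counterclockwise unit tangent to the circumscribed circle, and let $u^p$ vanish elsewhere. In the second sum of Eq.~\eqref{S:trace}, each of the eight ordered pairs of adjacent corners gives $1/2$, and opposite corners give zero. That sum equals $4$.

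For the first sum, use complex coordinates centered on the plaquette. The corners are the roots of $z^4=-1/4$, and $u^p_z=i\sqrt2\,z$. At a corner $\phi=0$, because the two adjacent corners cancel and the opposite one gives zero. At every other site,
\begin{equation}
\phi_x=\operatorname{Re}\sum_z\frac{i\sqrt2\,z}{x-z}=\sqrt2\,\operatorname{Im}\frac1{x^4+1/4}.
\end{equation}
The ring of sites with $\max(|\operatorname{Re}x|,|\operatorname{Im}x|)=j+\frac12$ has $8(j+\frac12)$ members. On the ring $j=1$, the four diagonal sites have $\phi=0$. The other eight have $x^4+1/4=2\pm6i$, so $\phi^2=0.045$. On the rings $j\ge2$ we have $\phi^2\le2(|x|^4-\frac14)^{-2}\le2.03\,(j+\frac12)^{-8}$. Thus
\begin{equation}
\sum_x\phi_x^2\le0.36+16.24\sum_{j\ge2}(j+\tfrac12)^{-7}<0.4,
\qquad\text{and so}\quad \tr M_{u^p}^2<-3.6 .
\end{equation}

The vortices overlap, which we account for as follows. A site belongs to at most four plaquettes, whose vectors there are the four distinct vectors $(\pm1,\pm1)/\sqrt2$. For any field $v$,
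\begin{equation}
\sum_p(u^p\cdot v)^2\le4\sum_p\sum_{z\in p}(u^p_z\cdot v_z)^2\le8\,|v|^2 .
\end{equation}
In other words $\sum_pu^p(u^p)^T\le8$. The map $u\mapsto\|\Omega_u\|^2$ is a nonnegative quadratic form with trace $e(g)$. Using Eq.~\eqref{S:inv},
\begin{equation}
e(g)\ge\frac18\sum_p\|\Omega_{u^p}\|^2\ge0.45\,N_\square
\end{equation}
for every $g$. On the $n\times n$ square, $N_\square/(L-1)=(n-1)/(n+1)$. Since $c^2(N_c-1)=(1-1/N_c)\,\ab/\pi$ and $0.45/\pi>1/7$, Eq.~\eqref{eq:metric} gives the lower bound in Eq.~\eqref{eq:main2}.

\section*{VI.\ The Pomeron intercept on the square lattice}

Fix distinct $x,y\in\mathbb Z^2$, and write $r=|x-y|$, $r_1=|z-x|$ and $r_2=|z-y|$. On the trial function $r_{xy}$ the kernel acts as
\begin{equation}
(Hr)_{xy}=\kappa\,r\,F_{xy},\qquad
F_{xy}=\sum_{z\in\Lambda\setminus\{x,y\}}f(z),\qquad
f(z)=\frac{r\,(r_1+r_2-r)}{r_1^2r_2^2}\ge0 .
\label{S:f}
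\end{equation}
Choose axes in which $x,y=\mp r/2$, and introduce elliptic coordinates $z=\frac r2\cosh(\mu+i\nu)$. Put $C=\cosh\mu$, $t=C-1$ and $D=C^2-\cos^2\nu$. Then $f=16\,t/(r^2D^2)$ and $d^2z=\frac14r^2D\,d\mu\,d\nu$. Using $\int_0^{2\pi}d\nu/D=2\pi/(C\sinh\mu)$, we recover the BFKL value
\begin{equation}
\int f\,d^2z=8\pi\int_1^\infty\frac{dC}{C(C+1)}=8\pi\ln2=\frac{\omega_P}{\kappa}.
\label{S:int}
\end{equation}
We will prove that
\begin{equation}
\sum_{z\in\mathbb Z^2\setminus\{x,y\}}f(z)<\int f\,d^2z .
\label{S:sumint}
\end{equation}
This gives $Hr<\omega_P\,r$ on any finite $\Lambda\subset\mathbb Z^2$. Pairing with $\psi>0$ then gives $\omega<\omega_P$.

\subsection*{A.\ Laplacian of the summand}

Since $D=|\sinh(\mu+i\nu)|^2$, the function $\ln D$ is harmonic in $(\mu,\nu)$, and its squared gradient is $4(2C^2-1-D)/D$. Away from $x$ and $y$ it follows that
\begin{equation}
\nabla^2f=\frac{64\,P}{r^4D^4},\qquad
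P=CD-8C(C^2-1)+16\,t\,(2C^2-1-D)=8t^2(3t+5)-(15t-1)D .
\end{equation}
This can be negative only for $t>1/15$, where $P$ decreases with $D$. In that range we have two estimates. First, $D\le C^2$ gives
\begin{equation}
P\ge9t^3+11t^2-13t+1,
\end{equation}
which is positive for $t\ge1$. Second, if $|\operatorname{Re}z|\ge r/2$, then $D\le C^2-C^{-2}$ and
\begin{equation}
C^2P\ge t\,(9t^4+29t^3+18t^2-14t+4)>0,
\end{equation}
because $18t^2-14t+4$ has no real root. So $\nabla^2f<0$ requires $|\operatorname{Re}z|<r/2$ and $t<1$, and the latter implies $|\operatorname{Im}z|<r$. The negative set therefore lies in the union $B$ of the two squares that have the segment $xy$ as a side.

For $\beta,\eta>0$, the maximum over $D>0$ of $(\beta D-\eta)/D^4$ is $27\beta^4/(256\eta^3)$. Take $\beta=15t-1$ and $\eta=8t^2(3t+5)\ge40t^2$. Then
\begin{equation}
-\nabla^2f\le\frac{27}{4r^4}\,\frac{(15t-1)^4}{40^3\,t^6}<\frac{27}{r^4},
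\label{S:neg}
\end{equation}
since the second fraction is largest at $t=1/5$, where it equals $125/32$.

\subsection*{B.\ Comparison of the sum with the integral}

Here we use the lattice axes, and identify $\mathbb Z^2$ with the Gaussian integers. Let $G$ be the periodic function of zero mean that satisfies $\nabla^2G=1-\sum_{m\in\mathbb Z^2}\delta_m$. It equals $\int_0^\infty(p_s-1)\,ds$, where $p_s$ is the heat kernel of the unit torus. That kernel is a product of two circle heat kernels, each smallest at $1/2$. Hence $G$ is smallest at $z_0=(1+i)/2$.

We also have $G(z)+G(z+z_0)=G((1+i)z)$, since both sides are periodic, have zero mean and have the same Laplacian. Letting $z\to0$ gives $G(z_0)=-\ln2/4\pi$. Thus $G_0=G+\ln2/4\pi$ is nonnegative, with mean $\ln2/4\pi$.

For $|z|<1$ write
\begin{equation}
G_0(z)=\frac1{2\pi}\ln\frac{\rho}{|z|}+\frac{|z|^2}4+b(z),
\end{equation}
where $b$ is harmonic and the constant $\rho>0$ is fixed by $b(0)=0$. The disk $|z|<1/2$ lies inside one unit cell. Integrating $G_0$ over it gives
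\begin{equation}
\frac{\ln(2\rho)}8+\frac1{16}+\frac\pi{128}\le\frac{\ln2}{4\pi},
\qquad\text{so}\quad\rho<0.4 .
\end{equation}

Now remove the singularities at $x$ and $y$ by setting
\begin{equation}
\widetilde G=G_0-\frac1{2\pi}\ln_+\frac\rho{r_1}-\frac1{2\pi}\ln_+\frac\rho{r_2},
\qquad \ln_+=\max(\ln,0).
\end{equation}
The two disks of radius $\rho$ are disjoint. We claim that $0\le\widetilde G\le G_0$, and only the lower bound inside the disks needs proof. With the origin at the center of a disk, $\widetilde G=|z|^2/4+b$. On the boundary $\widetilde G=G_0\ge0$, so $b+\rho^2/4$ is a nonnegative harmonic function in the disk. By the fourfold symmetry of the lattice it is a harmonic function of $z^4$. Harnack's inequality in that variable, with $q=|z|^4/\rho^4$, gives
\begin{equation}
b\ge-\frac{\rho^2}4\,\frac{2q}{1+q}\ge-\frac{\rho^2}4\sqrt q=-\frac{|z|^2}4 ,
\end{equation}
which proves the claim.

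The Laplacian of $\widetilde G$ is $1$, minus a unit mass at each lattice point other than $x$ and $y$, minus a uniform unit mass on each of the two circles. Green's identity therefore reads
\begin{equation}
\int f\,d^2z-\sum_{z\ne x,y}f(z)
=\langle f\rangle_{r_1=\rho}+\langle f\rangle_{r_2=\rho}+\int\widetilde G\,\nabla^2f\,d^2z ,
\label{S:green}
\end{equation}
where the brackets are circle averages. There are no boundary terms. Near $x$ we have $\widetilde G=O(r_1^2)$ and $f=O(1/r_1)$, with the corresponding bounds on gradients, and likewise near $y$. At infinity $f=O(|z|^{-3})$.

On the circle $r_1=\rho$, let $\theta$ be the angle measured from the direction of $y$. Then $r_2\ge r-\rho\cos\theta$ and $r_2^2=r^2+\rho^2-2r\rho\cos\theta$, so
\begin{equation}
\langle f\rangle_{r_1=\rho}\ge\frac r\rho\Big\langle\frac{1-\cos\theta}{r_2^2}\Big\rangle
=\frac r\rho\,\frac{1-\rho/r}{r^2-\rho^2}=\frac1{\rho\,(r+\rho)} .
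\end{equation}
The other circle gives the same. Each square in $B$ is a period cell of a sublattice of $\mathbb Z^2$, so $\int_BG_0=2r^2\ln2/4\pi$. By Eq.~\eqref{S:neg}, the last term in Eq.~\eqref{S:green} is at least $-54\ln2/(4\pi r^2)>-3/r^2$. Altogether,
\begin{equation}
\int f\,d^2z-\sum_{z\ne x,y}f(z)>\frac5{r+0.4}-\frac3{r^2}>0
\qquad\text{for all } r\ge1 .
\end{equation}
This proves Eq.~\eqref{S:sumint}.

\subsection*{C.\ Convergence on large squares}

Let $\Lambda$ be the $n\times n$ square. Take the trial function $v_{xy}=r_{xy}\chi_{xy}$ with $\chi_{xy}=\zeta(\ln r_{xy}/\ln n)$, where $\zeta$ is a fixed nonzero Lipschitz function supported in $[\frac13,\frac23]$. The symmetry of $w$ in Eq.~\eqref{S:form} gives
\begin{equation}
\frac{(v,Hv)}\kappa=\sum_{x\ne y}\frac{\chi_{xy}^2}{r^2}F_{xy}
-\sum_{x\ne y}\frac1{r^2}\sum_{z\ne x,y}\frac{r}{r_1r_2^2}\,(\chi_{xy}-\chi_{xz})^2,
\qquad
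(v,v)=\sum_{x\ne y}\frac{\chi_{xy}^2}{r^2}\asymp n^2\ln n .
\label{S:var}
\end{equation}

In the second term, $(\chi_{xy}-\chi_{xz})^2\le\text{const}\cdot\ln^2(r_1/r)/\ln^2n$. The sum $\sum_zr\ln^2(r_1/r)/(r_1r_2^2)$ is bounded uniformly in $x$ and $y$. Indeed, the region $r_2\le r/2$ has $O(r^2)$ terms, each at most $8/r^2$. Elsewhere $r_2\ge\max(r,r_1)/3$, and the dyadic shell $r_1\sim2^jr$ contributes $O((1+|j|)^22^{-|j|})$ for each $j\in\mathbb Z$. Since $\sum_{x\ne y}r^{-2}=O(n^2\ln n)$, the second term in Eq.~\eqref{S:var} is $O(1/\ln^2n)$ times $(v,v)$.

In the first term, pairs with $x$ within $n^{5/6}$ of the boundary carry a vanishing fraction of $(v,v)$, and they have $F_{xy}\ge0$. For the other pairs with $\chi_{xy}\ne0$, measure lengths in units of $r$. Then $F_{xy}$ contains a Riemann sum for the integral~\eqref{S:int}, with mesh at most $n^{-1/3}$, over a disk of radius at least $n^{1/6}$. The integrand is nonnegative, and it is uniformly continuous on compact sets that avoid $x$ and $y$. Hence $F_{xy}\ge8\pi\ln2-o(1)$ uniformly over these pairs. The variational principle gives
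\begin{equation}
\frac\omega\kappa\ge\frac{(v,Hv)}{\kappa\,(v,v)}\ge8\pi\ln2-o(1).
\end{equation}
Together with $\omega<\omega_P$, this shows that $\omega/\ab\to4\ln2$.

\section*{VII.\ Spatially correlated noise}

Let the noise covariance be $\delta^{ij}\delta^{ab}\alpha_{zz'}$. If $\alpha$ is diagonal, the rotated noise has the same conditional law as the original noise, and Eq.~\eqref{eq:cocycle} gives blindness.

For general $\alpha$, in continuous rapidity, the martingale part of $dJ\,J^{-1}$ is $c\sum_{k,a}(M_k\otimes A^a)\,dX^{ka}$, where $dX_z=\Ad_{U_z}dW_z$. As noted in Ref.~\cite{Abir},
\begin{equation}
dX^{zia}\,dX^{z'jb}=\delta^{ij}\,\alpha_{zz'}\,\Ad^{ab}_{U_zU_{z'}^\dagger}\,dY .
\label{S:qv}
\end{equation}

Assume that the sites do not all lie on one circle or line. Then the $M_k$ are linearly independent on the quotient. To see this, suppose that $M_u$ vanishes there, and apply it to the function equal to one at $z$ and zero elsewhere. The result must be constant, so $u_z\cdot K_{x-z}$ takes the same value for all $x\ne z$. If $u_z\ne0$, the points $K_{x-z}$ then lie on a line. Undoing the inversion $r\mapsto r/r^2$ places all sites on a circle or line through $z$, contrary to the assumption.

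The $A^a$ are also linearly independent, and hence so are the $M_k\otimes A^a$. The quadratic covariation of $\int dJ\,J^{-1}$ is almost surely determined by the path of $J$. It therefore determines every entry of Eq.~\eqref{S:qv}. Since $U(Y)$ is continuous, its derivative at $Y=0$ returns the initial value of $\Ad_{U_zU_{z'}^\dagger}$ whenever $\alpha_{zz'}\ne0$. Two initial configurations that differ in one such link have mutually singular tangent laws on every interval $[0,Y]$ with $Y>0$.

\section*{VIII.\ Conclusion}

On square lattices of any size, the leading Lyapunov exponent of fixed-coupling JIMWLK evolution lies between two fixed positive multiples of $\ab$, for every SU($N_c$). The upper bound is half the growth rate of the BFKL Pomeron, and it is attained in the continuum limit with many colors. The exact value at finite $N_c$ remains open.

\end{document}
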